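\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Semiregular objects and Hodge classes of $K3^{[n]}$-type]
{A trace formula for semiregular objects and Hodge classes of $K3^{[n]}$-type}
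\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a trace formula for the Mukai vector of a semiregular object over the
product of two $K3$ surfaces. It restricts the Hodge morphisms, between varieties
of $K3^{[n]}$-type of Picard rank one, that can be obtained by deforming a simple
semiregular object without negative self-extensions. Such a morphism is a multiple
of an isometry, unless it involves multiplication by the golden ratio or one of
finitely many fields of degree $11$. We also show that the realization statement
underlying a recently withdrawn proof of the Hodge conjecture for products of $K3$
surfaces is false.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The main results}
Markman proved that certain monodromy invariant classes on the square of a manifold
of $K3^{[n]}$-type are characteristic classes, by deforming a single twisted sheaf
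over the whole moduli space \cite{M-BB}. The same strategy gave the standard
conjectures for these varieties \cite{CM} and the algebraicity of rational Hodge
isometries \cite{Buskin,M-isom}. Hodge morphisms that are not combinations of
isometries, such as similarities and real multiplications, are known to be algebraic
only in special families \cite{Varesco}. For varieties of generalized Kummer type,
in contrast, proofs of the Hodge conjecture have recently appeared \cite{FF,WW}.

Semiregularity is a natural tool for the remaining classes. It produced the Weil
classes on split abelian sixfolds \cite{M-secant}. It was also the basis of the
announced proofs \cite{OAI-KS,OAI-K3} of the Kuga--Satake conjecture and of the
Hodge conjecture for products of $K3$ surfaces. These were withdrawn in October 2026
because of a sign error in the proof.

The present paper falls short of deciding the Hodge conjecture for $K3^{[n]}$-type,
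and it proves no new case of that conjecture. It establishes two unconditional
obstructions to the method of semiregular objects.

Let $S$ and $S'$ be projective $K3$ surfaces and let $E$ be an object of
$D^b(S\times S')$. Its Mukai vector $v(E)=\sum x_i\otimes x_i'$ is integral
\cite{Mukai}, and it defines a morphism of integral Hodge structures
\[
f:\tH(S)\rightarrow \tH(S'), \qquad f(y):=\sum (y,x_i)x_i'.
\]
Assume that $f$ does not vanish on $H^{2,0}(S)$. Then $f^\dagger f$ acts on
$H^{2,0}(S)$ by a positive real number $a(E)$. Let $m(E)$ be the dimension of the
$a(E)$-eigenspace of $f^\dagger f$ in $\tH(S)_\C$. We call $E$ a {\em Schur object}
if $\Hom(E,E)=\C$ and $\Ext^i(E,E)=0$ for $i<0$. Stable sheaves, Bridgeland stable
objects, and kernels of equivalences are examples.

\begin{thm}\label{thm-trace}
If $E$ is a semiregular Schur object, then
\begin{equation}\label{eq-trace}
\tr(f^\dagger f)+m(E) \ = \ 48-2\dim\Ext^1(E,E).
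\end{equation}
Conversely, a Schur object satisfying (\ref{eq-trace}) is semiregular.
\end{thm}

In particular, $m(E)\leq 48/(a(E)+1)$ whenever the remaining eigenvalues of
$f^\dagger f$ have a non-negative sum. Equality holds for the quotient by a
symplectic automorphism of prime order (Example \ref{ex-Nikulin}).

Let $X$ be a projective manifold of $K3^{[n]}$-type, $n\geq 2$. The lattice
$H^2(X,\Z)$ is naturally the orthogonal complement of a class of square $2n-2$ in a
copy $\tH(X)$ of the Mukai lattice \cite[Cor. 9.5]{M-survey}. We declare that class
to be of type $(1,1)$. These Hodge structures are the periods of the non-commutative
deformations of $K3$ surfaces studied in \cite{MM}. Write
\[
\tH(X)_\Q=T(X)\oplus N(X),
\]
where $N(X)$ consists of the rational $(1,1)$-classes and $T(X)=N(X)^\perp$ is the
transcendental part of $H^2(X,\Q)$. Let $X'$ be a projective manifold of
$K3^{[n']}$-type.

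\begin{defi}\label{def-accessible}
A non-zero Hodge morphism $\psi:T(X)\rightarrow T(X')$ is {\em accessible} if there
exist a semiregular Schur object $E$ as above and isometries
$\gamma:\tH(S)_\Q\rightarrow\tH(X)_\Q$ and
$\gamma':\tH(S')_\Q\rightarrow\tH(X')_\Q$, such that $F:=\gamma' f\gamma^{-1}$ is a
Hodge morphism extending $\psi$ and $F^\dagger F$ acts on $H^{2,0}(X)$ by $a(E)$.
\end{defi}

The isometries $\gamma$ and $\gamma'$ need not preserve the Hodge structures. The
eigenvalue $a(E)$ is locally constant on the Hodge locus of $v(E)$. Hence every
morphism obtained by deforming $E$, in commutative or non-commutative directions,
and composing with rational Hodge isometries is accessible.

\begin{thm}\label{thm-rank-one}
Assume that $X$ has Picard rank one and that $\psi$ is accessible. Set
$u:=\psi^\dagger\psi$. Then one of the following holds.
\begin{enumerate}
\item
$\psi$ is an isometry.
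\item
$u^2-3u+1=0$. In this case $\psi$ is the composition of an isometry with the
endomorphism $u-1$, which satisfies $x^2=x+1$.
\item
$T(X)$ has complex multiplication by a field of degree $22$, and $u$ is one of the
finitely many totally positive algebraic integers of degree $11$ and trace at most
$23$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-span}
Assume that $X$ has Picard rank one, and that the field $\End_{Hdg}(T(X))$ has
degree less than $22$ and does not contain $\sqrt{5}$. Then every rational linear
combination of compositions of accessible morphisms with source $T(X)$ is a linear
combination of Hodge isometries.
\end{cor}

In Picard rank one the method thus misses real multiplication by every quadratic
field other than $\Q(\sqrt5)$. For very general $X$ it also misses every similarity
with a non-square multiplier (Example \ref{ex-similarity}).

The trace formula is special to dimension four. The approach of
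\cite{OAI-KS,OAI-K3} passes instead to varieties of large dimension. It rests on the
Proposition entitled ``Realization with a self-extension bound'' in
\cite[Sec. 2]{OAI-K3}. Let $B$ be the Tate elliptic curve, regarded as a complex
curve via an embedding of its field of definition. Let $A=B^g$, with $g\geq 12$
even, and let $c$ be a Hodge class on $A$, possibly inhomogeneous. Denote by
$Z(c)\subset HT^2(A)$ the annihilator of $c$. In the case without a $K3$ factor, and
under the dictionary of \cite[Sec. 3]{OAI-K3}, that Proposition asserts the
following.

\begin{quote}
$(*)$ If the product $HT^1(A)\otimes Z(c)\rightarrow HT^3(A)$ is injective, then
there exists $E\in D^b(A)$, such that $ch(E)$ is a non-zero multiple of $c$ and
$\dim\Ext^2(E,E)\leq \dim HT^2(A)-\dim Z(c)$.
\end{quote}

\noindent
The last inequality implies that $E$ is semiregular (Lemma \ref{lem-rank}).

\begin{thm}\label{thm-torus}
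Let $B$ be any complex elliptic curve and set $A:=B^{12}$. There is a Hodge class
$c$ on $A$, independent of the complex structure of $B$, with the following
properties.
\begin{enumerate}
\item\label{item-wedge}
The product $HT^1(A)\otimes Z(c)\rightarrow HT^3(A)$ is injective.
\item\label{item-none}
No non-zero multiple of $c$ is the Chern character of a semiregular object of
$D^b(A)$.
\end{enumerate}
Consequently, $(*)$ is false.
\end{thm}

No Schur hypothesis is made here. The realization statement therefore can not be
repaired without strengthening its hypotheses. The Theorem does not exclude the
existence of the particular objects sought in \cite{OAI-KS,OAI-K3}.

Theorem \ref{thm-trace} is proved in Section \ref{sec-trace}, Theorem
\ref{thm-rank-one} in Section \ref{sec-rank-one}, and Theorem \ref{thm-torus} in
Section \ref{sec-torus}. The comparison of $\Ext^2(E,E)$ with the rank of the
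Hochschild action on $ch(E)$ is taken from \cite{M-secant,OAI-KS}. The closest
antecedent of Theorem \ref{thm-trace} is the formula of Bae, Kool, and Park for the
reduced virtual dimension of moduli of surfaces in a Calabi--Yau fourfold
\cite{BKP}. Our contribution there is to evaluate the analogous dimension for
$S\times S'$ and to combine it with the definiteness of $N(X)$. Theorem
\ref{thm-torus} relies on Voisin's theorem on coherent sheaves over Weil tori
\cite{Voisin}.

\subsection{Notation}
$\tH(S)$ is $H^*(S,\Z)$ with the Mukai pairing
$((r,l,s),(r',l',s'))=ll'-rs'-sr'$ and with Mukai's weight two Hodge structure. The
adjoint of a homomorphism $f$ of quadratic spaces is $f^\dagger$. We set
$v(E):=ch(E)\sqrt{td}$, $\ext^i:=\dim\Ext^i(E,E)$, and
$HT^k(Y):=\oplus_{p+q=k}H^p(Y,\wedge^qTY)$. The ring $HT^*(Y)$ acts on $H^*(Y,\C)$
by cup product and contraction.

\section{Semiregular objects}
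Let $Y$ be a smooth projective variety and $E$ an object of $D^b(Y)$. Consider the
evaluation and trace homomorphisms
\[
HH^2(Y)\stackrel{\ev_E}{\longrightarrow}\Ext^2(E,E)
\stackrel{\tau_E}{\longrightarrow}HH_{-2}(Y).
\]
The Hochschild--Kostant--Rosenberg isomorphism identifies $\tau_E$ with the
semiregularity map of Buchweitz and Flenner \cite{BF1,BF2}. The object $E$ is
{\em semiregular} if $\tau_E$ is injective. We will use three known facts.

\begin{enumerate}
\item[(a)]
The composition $\tau_E\circ\ev_E$ is the cap product with the Hochschild class of
$E$ \cite{BF2,Cal}. After twisting by $\sqrt{td}$, it becomes the action of
$HT^2(Y)$ on $v(E)$ \cite{CRV}.
\item[(b)]
If the canonical bundle of $Y$ is trivial and $d=\dim Y$, then $\tau_E$ is the
transpose, under Serre duality, of the evaluation
$HH^{d-2}(Y)\rightarrow\Ext^{d-2}(E,E)$ \cite{Cal}.
\item[(c)]
Given a deformation of $Y$ over $\C[t]/(t^{N+1})$, along which the horizontal lift
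of each $ch_p(E)$ lies in $F^p$, a semiregular $E$ extends to a perfect complex
over it \cite{Pridham}.
\end{enumerate}

Let $r(E)$ be the rank of the homomorphism $HT^2(Y)\rightarrow H^*(Y,\C)$ given by
the action on $v(E)$.

\begin{lem}\label{lem-rank}
If $\ext^2\leq r(E)$, then $E$ is semiregular. If $Y$ is a fourfold with trivial
canonical bundle and $E$ is semiregular, then $\ext^2=r(E)$.
\end{lem}

\begin{proof}
The rank of $\tau_E$ is at least $r(E)$, by (a). This proves the first statement.
In the situation of the second, $\tau_E$ is injective and $\ev_E$ is surjective, by
(b). Their composition thus has rank $\ext^2$.
\end{proof}

\section{Semiregular objects over $S\times S'$}\label{sec-trace}
\subsection{The annihilator of the Mukai vector}
Let $\sigma$ span $H^{2,0}(S)$. Given $x\in\tH^{1,1}(S)$, define an endomorphism of
$\tH(S)_\C$ by
\[
\xi_x(y):=(y,\bar\sigma)x-(y,x)\bar\sigma.
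\]
These are precisely the skew-adjoint endomorphisms lowering the Hodge type $(p,q)$
to $(p-1,q+1)$.

Each summand of $HT^2(S)$ acts by such endomorphisms. The space $H^2(\cO_S)$ acts by
cup product. The space $H^1(TS)$ acts by derivations supported on $H^2(S)$. A
generator of $H^0(\wedge^2TS)$ sends $\sigma$ to $1$ and $\sigma\bar\sigma$ to
$\bar\sigma$. Moreover, the action on $\sigma$ is an isomorphism
$HT^2(S)\rightarrow\tH^{1,1}(S)$. We may thus identify $HT^2(S)$ with the
$22$-dimensional space of the $\xi_x$.

Let $E$ and $f$ be as in the Introduction. Set $a:=a(E)$ and $\sigma':=f(\sigma)$,
and use $\sigma'$ to define $\xi_{x'}$ for $x'\in\tH^{1,1}(S')$. As $f$ is real, we
have
\[
f(\bar\sigma)=\bar\sigma',\qquad
f^\dagger(\bar\sigma')=a\bar\sigma,\qquad
(\sigma',\bar\sigma')=a(\sigma,\bar\sigma).
\]

\begin{lem}\label{lem-annihilator}
$r(E)=46-m(E)$.
\end{lem}

\begin{proof}
The spaces $HT^1(S)$ and $HT^1(S')$ vanish, so
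$HT^2(S\times S')=HT^2(S)\oplus HT^2(S')$ has dimension $44$. Since $\xi_x$ is
skew-adjoint, the pair $(\xi_x,\xi_{x'})$ annihilates $v(E)$ if and only if
$\xi_{x'}f=f\xi_x$.

Both sides of this equation vanish on $\bar\sigma$. Evaluated on $\sigma$, the
equation reads $ax'=f(x)$. Evaluated on $y\in\tH^{1,1}(S)$, it reads
$(f(y),x')=(y,x)$, and this holds for all $y$ if and only if $f^\dagger(x')=x$. The
annihilator of $v(E)$ is therefore isomorphic to
\[
\{x\in\tH^{1,1}(S) \ : \ f^\dagger f(x)=ax\}.
\]
The full $a$-eigenspace is the direct sum of this space with
$\C\sigma\oplus\C\bar\sigma$. Hence the annihilator has dimension $m(E)-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-trace}}
The Euler pairing on each $K3$ surface is minus the Mukai pairing. By
Hirzebruch--Riemann--Roch, the Euler pairing on $S\times S'$ is thus the tensor
product of the two Mukai pairings, and
\[
\chi(E,E)=\sum_{i,j}(x_i,x_j)(x'_i,x'_j)=\tr(f^\dagger f).
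\]
Serre duality gives $\ext^i=\ext^{4-i}$. For a Schur object we get
$\chi(E,E)=2-2\ext^1+\ext^2$. Together with Lemma \ref{lem-annihilator}, this yields
\[
\ext^2-r(E) \ = \ \tr(f^\dagger f)+m(E)-48+2\ext^1.
\]
The left hand side vanishes if and only if $E$ is semiregular, by Lemma
\ref{lem-rank}. \qed

\begin{example}\label{ex-Nikulin}
For the structure sheaf of the diagonal, (\ref{eq-trace}) reads $24+24=48$.

More generally, let $G$ be a group of symplectic automorphisms of $S$ of prime order
$p$, and let $S'$ be the minimal resolution of $S/G$. Then $p\leq 7$ and $G$ has
$24/(p+1)$ fixed points \cite{Nikulin}. Let $E$ be the kernel of the induction
functor $D^b(S)\rightarrow D^b_G(S)$, followed by the McKay equivalence with
$D^b(S')$ \cite{BKR}. Adjunction gives
\[
f^\dagger f=\sum_{g\in G}g^*,\qquad
\Ext^*(E,E)=\bigoplus_{g\in G}\Ext^*(\cO_\Delta,\cO_{\Gamma_g}).
\]
For $g\neq 1$ the graph $\Gamma_g$ meets the diagonal transversally, and so it
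contributes only in degree $2$. Hence $E$ is a Schur object with $\ext^1=0$.

By the Lefschetz fixed point formula, $\tH(S)^G$ has rank $48/(p+1)$. Thus
$a(E)=p$, $m(E)=48/(p+1)$, and $\tr(f^\dagger f)=p\,m(E)$. Equation
(\ref{eq-trace}) holds, so $E$ is semiregular.
\end{example}

\section{Varieties of $K3^{[n]}$-type of Picard rank one}\label{sec-rank-one}
The Hodge structure $T(X)$ is irreducible, and its endomorphism algebra is a totally
real or a CM field \cite{Zarhin}. In the totally real case, $T(X)$ has dimension at
least $3$ over that field \cite[Lemma 3.2]{vG}.

\begin{lem}\label{lem-inequality}
Let $\psi$ be accessible, with no assumption on the Picard rank, and let $F$ be as
in Definition \ref{def-accessible}. Then $u:=\psi^\dagger\psi$ is a totally positive
algebraic integer, the dimension $k$ of $T(X)$ over $\Q(u)$ is at least $2$, and
\begin{equation}\label{eq-inequality}
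k\left(\Tr_{\Q(u)/\Q}(u)+1\right)+\tr\left(F^\dagger F|_{N(X)}\right) \ \leq \ 48.
\end{equation}
\end{lem}

\begin{proof}
The Hodge morphisms $F$ and $F^\dagger$ respect the decompositions $T\oplus N$. The
endomorphism $F^\dagger F$ is conjugate to $f^\dagger f$, which is integral, since
the Mukai lattice is unimodular. Hence $u$ is an algebraic integer.

Changing the sign of the pairing on the real $(1,1)$-parts makes $T(X)_\R$ and
$T(X')_\R$ positive definite, and it does not change $\psi^\dagger$. Now $\psi$ is
injective, by irreducibility. So all eigenvalues of $u$ are positive.

Each eigenspace of $u$ in $T(X)_\C$ has dimension $k$. The eigenspace of $a(E)$
contains $H^{2,0}(X)$ and $H^{0,2}(X)$, so $2\leq k\leq m(E)$. Finally,
\[
\tr(f^\dagger f)=k\Tr_{\Q(u)/\Q}(u)+\tr\left(F^\dagger F|_{N(X)}\right),
\]
and (\ref{eq-inequality}) follows from Theorem \ref{thm-trace}.
\end{proof}

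\begin{proof}[Proof of Theorem \ref{thm-rank-one}]
The morphism $\psi$ is an isomorphism, so $X'$ has Picard rank one as well. The
space $N(X)$ is spanned by two orthogonal classes of positive square, namely an
ample class and the class of square $2n-2$. Hence $N(X)$ is positive definite, and
so is $N(X')$. The second summand in (\ref{eq-inequality}) is therefore
non-negative.

Set $d:=[\Q(u):\Q]$. Then $dk=22$ and $k\geq 2$, which leaves three cases.

If $d=1$, then $u$ is a positive integer with $22(u+1)\leq 48$. So $u=1$.

If $d=2$, then $11(\Tr(u)+1)\leq 48$. The minimal polynomial of $u$ is thus
$x^2-bx+e$, with $0<b\leq 3$, $e\geq 1$, and $b^2>4e$. The only solution is $b=3$
and $e=1$. The self-adjoint endomorphism $\epsilon:=u-1$ satisfies
$\epsilon^2=u=\epsilon+1$, so $\psi\epsilon^{-1}$ is an isometry.

If $d=11$, then $k=2$ and $\Tr(u)\leq 23$. All conjugates of $u$ lie in the interval
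$(0,23)$, so there are finitely many such $u$. The field $\End_{Hdg}(T(X))$ is not
totally real, since $k<3$. It is therefore a CM field of degree $22$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-span}]
All the Hodge structures occurring in a composition are isomorphic to $T(X)$. They
thus have rank $22$ and the same endomorphism field. The hypotheses exclude cases
(2) and (3) of Theorem \ref{thm-rank-one} for each factor.
\end{proof}

\begin{example}\label{ex-similarity}
Let $X$ be very general with a polarization of degree $2d$ and divisibility one.
Then $\End_{Hdg}(T(X))=\Q$ and
\[
T(X)\cong\left(U^2\oplus E_8(-1)^2\oplus\langle 2-2n\rangle
\oplus\langle -2d\rangle\right)_\Q.
\]
Let $\lambda$ be a positive integer that is not a square. Rescaling by $\lambda$
does not change the rational isometry class of $U$. The same holds for $E_8$, by the
four square theorem. The rescaled space is thus the one displayed above, with
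$n'=\lambda(n-1)+1$ and $d'=\lambda d$.

The surjectivity of the period map and the projectivity criterion \cite{Huy} provide
a projective $X'$ of $K3^{[n']}$-type and a Hodge similarity
$\psi:T(X)\rightarrow T(X')$ with multiplier $\lambda$. It spans the space of Hodge
morphisms, and no rational multiple of it is an isometry. Hence no multiple of
$\psi$ is accessible.
\end{example}

\begin{rem}
In Picard rank at least two, $N(X)$ is indefinite and the second summand in
(\ref{eq-inequality}) may be negative. Theorem \ref{thm-rank-one} also says nothing
about objects that deform without being semiregular, as hyperholomorphic sheaves
may.
\end{rem}

\section{A Hodge class without semiregular representatives}\label{sec-torus}
\subsection{The class and its annihilator}
Set $T:=B^2\otimes_\Z\Z[i]\cong B^4$. The field $K:=\Q(i)$ acts on $H^1(T,\Q)$, and
both eigenspaces of $i$ in $H^{1,0}(T)$ are two-dimensional. Fix a non-zero Weil
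class
\[
w\in\wedge^4_KH^1(T,\Q)\subset H^4(T,\Q).
\]
Let $W\subset H^1(T,TT)$ be the eight-dimensional space of translation invariant
Beltrami differentials that commute with $i$. A neighborhood of $0$ in $W$
parametrizes the nearby Weil tori $T_\mu$, and $w$ is of type $(2,2)$ on each of
them.

\begin{thm}[Voisin \cite{Voisin}]\label{thm-Voisin}
For small $\mu\in W$ outside a set of measure zero, every coherent analytic sheaf on
$T_\mu$ has $c_1=0$ and $c_2=0$ in rational cohomology.
\end{thm}

Write $A=T^3$. Let $p_j:A\rightarrow T$ be the projections and $\Delta\subset A$ the
small diagonal. Set
\begin{equation}\label{eq-c}
c \ := \ 1+p_1^*w+\sum_{j=1}^3p_j^*[pt_T]+[\Delta]+[pt_A].
\end{equation}
The five summands have degrees $0$, $4$, $8$, $16$, and $24$. The class $c$ does not
depend on the complex structure of $B$. It remains a Hodge class on $T_\mu^3$ for
all small $\mu\in W$.

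\begin{lem}\label{lem-diagonal}
$Z(c)$ is contained in the image of the diagonal embedding
$HT^2(T)\rightarrow HT^2(T)^{\oplus 3}\subset HT^2(A)$.
\end{lem}

\begin{proof}
Let $(\beta,\xi,\pi)\in H^2(\cO_A)\oplus H^1(TA)\oplus H^0(\wedge^2TA)$ annihilate
$c$. The three components shift the degree by $2$, $0$, and $-2$. In degree $22$ we
get $\pi\lrcorner[pt_A]=0$, so $\pi=0$. In degree $2$ we then get $\beta=0$. Hence
$\xi$ annihilates each summand of (\ref{eq-c}).

Write $H^1(A,\C)=H_1\oplus H_2\oplus H_3$. The class $\xi$ acts on
$\wedge^*H^1(A,\C)$ as the derivation extending an endomorphism with blocks
$\xi_{kj}:H_j\rightarrow H_k$.

The class $p_j^*[pt_T]$ spans $\wedge^8H_j$. For $k\neq j$, the component of
$\xi(\sum_l p_l^*[pt_T])$ in $\wedge^7H_j\otimes H_k\cong\Hom(H_j,H_k)$ is
$\pm\xi_{kj}$. So $\xi$ is block diagonal.

The class $[\Delta]$ spans the top exterior power of the kernel of the sum map
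$H_1\oplus H_2\oplus H_3\rightarrow H^1(T,\C)$. Hence $\xi$ preserves this kernel,
which forces $\xi_{11}=\xi_{22}=\xi_{33}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-torus}}
Part (\ref{item-wedge}). The ring $HT^*(A)$ is the exterior algebra of
$HT^1(A)=V_1\oplus V_2\oplus V_3$, where each $V_j$ is a copy of $HT^1(T)$. By Lemma
\ref{lem-diagonal}, a basis $z_s$ of $Z(c)$ consists of the diagonal images of
linearly independent classes $\zeta_s\in HT^2(T)$.

Suppose that $\sum_s y_s\wedge z_s=0$, with $y_s=(y_{s,1},y_{s,2},y_{s,3})$. For
$k\neq j$, the component of this sum in $V_j\otimes\wedge^2V_k$ is
$\sum_sy_{s,j}\otimes\zeta_s$. Hence all the $y_{s,j}$ vanish.

Part (\ref{item-none}). Assume that $E$ is semiregular and $ch(E)=\lambda c$, with
$\lambda\neq 0$. By Fubini's Theorem we may choose $\mu\in W$, such that $T_{t\mu}$
satisfies the conclusion of Theorem \ref{thm-Voisin} for almost all small $t\in\C$.

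The class $ch(E)$ remains of Hodge type in the family $T_{t\mu}^3$. The truncations
of this family over $\C[t]/(t^{N+1})$ are schemes, by GAGA, so $E$ extends over each
of them, by (c). Let $F$ be the derived restriction of $E$ to
$T\times\{0\}\times\{0\}$. Restricting the extensions of $E$, we see that $F$
extends to every order along the family $T_{t\mu}$. Furthermore,
$ch_2(F)=\lambda w$.

By Lemma \ref{lem-analytic} below, for all small $t$ the class $\lambda w$ is a
linear combination of the classes $ch_2$ of coherent sheaves on $T_{t\mu}$. These
all vanish for almost all $t$. This contradicts $\lambda w\neq 0$. \qed

\section{Appendix: From formal to analytic deformations}
The following Lemma is an application of Kuranishi's method. We include the argument
since the fibers need not be algebraic and the object may have negative
self-extensions.

\begin{lem}\label{lem-analytic}
Let $T$ be an abelian variety and $\mu$ a translation invariant Beltrami
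differential. Assume that $F\in D^b(T)$ extends to a perfect complex over the
truncation of the family $T_{t\mu}$ modulo $t^{N+1}$, for every $N$. Then, for all
small $t$, the class $ch(F)$ is an integral linear combination of Chern characters
of coherent analytic sheaves on $T_{t\mu}$.
\end{lem}

\begin{proof}
Represent $F$ by a bounded complex of hermitian holomorphic vector bundles. Let $D$
be the total Dolbeault differential and $\nabla$ the $(1,0)$-part of the Chern
connection. Let $\g:=A^{0,*}(T,\End^*F)$, graded by total degree, with differential
$\delta:=[D,\cdot]$. We identify the Dolbeault algebra of $T_{t\mu}$ with
$(A^{0,*}(T),\bar\partial+t\mu\lrcorner\partial)$.

Set $L:=\mu\lrcorner\nabla$. For $\alpha\in\g^1$, the operator $D+tL+\alpha$
satisfies the Leibniz rule over this algebra. Its square is the element
\[
R=\delta\alpha+Q(t,\alpha)\in\g^2,\qquad
Q(t,\alpha):=t[D,L]+t^2L^2+t[L,\alpha]+\alpha^2.
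\]
If $R=0$, the operator defines a cohesive module on $T_{t\mu}$ in the sense of
\cite{Block}. Its cohomology sheaves are coherent, and the alternating sum of their
Chern characters is the Chern character $ch(F)$ of the underlying graded bundle
\cite{Block,BSW}. It thus suffices to solve $R=0$ for every small $t$.

The same description applies over $\C[t]/(t^{N+1})$. An extension of $F$ gives a
cohesive module whose reduction modulo $t$ is homotopy equivalent to $(F,D)$, and
the homological perturbation lemma transfers it to the graded bundle $F$. By
hypothesis, the equation $R\equiv 0$ therefore has a solution $\alpha\in t\g^1[t]$
modulo $t^{N+1}$, for every $N$.

The complex $(\g,\delta)$ is elliptic. Let $H$ be the harmonic projection, $G$ the
Green operator, and $h:=\delta^*G$. The map $Q$ loses one derivative and $h$ gains
one. The implicit function theorem in a Sobolev space thus yields, for small
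$(t,x)\in\C\times H\g^1$, a unique small solution $\alpha(t,x)$ of
\begin{equation}\label{eq-Kuranishi}
\alpha=x-hQ(t,\alpha).
\end{equation}
It depends holomorphically on $(t,x)$, and it is smooth by elliptic regularity.

Set $\kappa(t,x):=HQ(t,\alpha(t,x))$. For $\alpha=\alpha(t,x)$ we have
\[
R \ = \ Q-\delta hQ \ = \ \kappa+h\delta R \ = \ \kappa-h[tL+\alpha,R],
\]
where the last equality is the Bianchi identity. The operator $h[tL+\alpha,\cdot]$
has norm less than one for small $(t,x)$. So $\kappa(t,x)=0$ implies $R=0$.

Now let $\alpha$ be a solution modulo $t^{N+1}$. Conjugating, order by order, by an
element of $1+t\g^0[t]$, we may assume that $\delta^*\alpha=0$. Then $\alpha$
satisfies (\ref{eq-Kuranishi}) modulo $t^{N+1}$, with $x(t):=H\alpha$. Hence
$\alpha\equiv\alpha(t,x(t))$ and $\kappa(t,x(t))\equiv 0$ modulo $t^{N+1}$.

It follows that no power $t^N$ belongs to the ideal generated by the components of
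$\kappa$. By the analytic Nullstellensatz, $t$ is non-constant on some irreducible
component of the germ $\{\kappa=0\}$ at the origin. A non-constant holomorphic
function on an irreducible germ is open, so $t$ takes all sufficiently small values
on $\{\kappa=0\}$.
\end{proof}

\end{document}
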